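\documentclass[aps,pra,onecolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Driven dipole oscillations and the complete excitation spectrum\\ of interacting lattice bosons in a harmonic trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that driven dipole oscillations of harmonically trapped lattice bosons reveal the whole excitation spectrum. For hard-core bosons, at every trap strength and filling and for almost every drive, the zero-momentum occupation contains a line for every excitation, with any number of particle-hole pairs. The central site occupation contains a line for every pair of one-particle levels. For the Bose-Hubbard chain, at all but finitely many ratios of interaction to trap strength, every nonconstant reflection-symmetric observable contains all many-body quasienergy differences, with all sidebands allowed by parity. For a generic off-center trap, every many-body level appears at first order in the drive. The proofs use continuation to complex driving amplitudes, where the dynamics reduces to a polynomial matrix.
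\end{abstract}

\maketitle

\section{Introduction}

One-dimensional Bose gases in optical lattices are strongly correlated systems whose coherent dynamics can be followed in the laboratory \cite{cazalilla}. Displacing the trap is one of the simplest ways to excite them, and the resulting dipole oscillations have been studied in experiment \cite{fertig} and theory \cite{lundh,rey}.

He, Brown, Haas, and Rigol \cite{he} proposed to shake the trap at a single frequency and to Fourier analyze the occupation of the central site or of the zero-momentum mode. In simulations of hard-core bosons, they identified the three lowest one-particle excitation energies, without separating nearly degenerate ones. They observed a parity pattern in the sidebands, and they expected the method to extend to strongly repulsive soft-core bosons.

Later schemes extract levels from the time traces of many initial states \cite{roushan}, from quenches \cite{villa}, or from randomly sampled evolution times \cite{sun}. Such methods detect a transition only if its weight is nonzero, which Ref.~\cite{sun} ensures in examples with conserved quasiparticle number. In driven systems, dynamical symmetries give sufficient conditions for a line to be absent \cite{grossmann,engelhardt}, and symmetries can be hidden \cite{kohler}. To our knowledge, the converse, that every allowed line is present, has not been proved for an interacting chain. It can fail badly. In the continuum the trapped gas moves rigidly, and only combinations of the trap and driving frequencies appear \cite{dobson}.

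We consider $N$ bosons on the sites $j=-M,\dots,M$, with $L=2M+1\ge3$ and $\hbar=1$:
\begin{gather}
H(t)=H_0+2VA\sin(\omega't)X,\qquad H_0=-J(T+T^\dagger)+VQ+UW,\label{ham}\\
T=\sum_j b^\dagger_{j+1}b_j,\quad X=\sum_j jn_j,\quad Q=\sum_j j^2n_j,\quad W=\tfrac12\sum_j n_j(n_j-1).\nonumber
\end{gather}
Here $J,V,\omega'>0$, and the state at $t=0$ is the ground state of $H_0$. The model of Ref.~\cite{he} is the hard-core case $n_j\le1$, with $0<N<L$. The main observables are $n_0$ and $m_0=L^{-1}\sum_{ij}b_i^\dagger b_j$. We analyze their expectation values directly, without taking logarithms.

We determine all frequencies in these signals, other than harmonics of the drive, for any $L$ and $N$ and without expanding in $A$. Theorem~\ref{hard} treats hard-core bosons. Theorem~\ref{soft} treats soft-core bosons and needs neither strong repulsion nor low filling. Theorem~\ref{off} shows that, in an off-center trap, the whole spectrum is present in linear response.

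Section~\ref{approach} sets up the method. Section~\ref{one} solves the one-particle problem, and Sec.~\ref{many} the many-particle problem. We conclude in Sec.~\ref{conc}.

\section{Analytical approach}\label{approach}

The idea is to show that all lines are analytic continuations of one another in $A$. If one line were missing for all $A$, every line would be. Continuation of levels in a coupling goes back at least to Bender and Wu \cite{bender}, and complex branch points of quasienergies were studied in Ref.~\cite{hone}.

\subsection{Spectral lines}

Let $\tau=\pi/\omega'$, let $P$ be the reflection $j\to-j$, and let $\mathcal U(t)$ be the propagator of Eq.~\eqref{ham} from time $-\tau/2$ to time $t$. The generalized parity $H(t+\tau)=PH(t)P$ \cite{grossmann} gives
\begin{equation}
\mathcal U(t+\tau)=P\,\mathcal U(t)F,\qquad F=P\,\mathcal U(\tau/2).
\end{equation}
Both $\mathcal U(t)$ and $F$ are entire in $A$. Suppose that $F$ has distinct eigenvalues $z_\alpha=e^{-i\tau\varepsilon_\alpha}$, with spectral projectors $\Pi_\alpha$. The quasienergies $\varepsilon_\alpha$ are defined modulo $2\omega'$.

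Write $R_t=\mathcal U(t)^{-1}R\,\mathcal U(t)$ for any operator $R$, and let $\rho$ be the initial density matrix. The signal of an observable $O$ is $\Tr(\rho_0O_t)$. If $[O,P]=0$, the block $\Pi_\alpha O_t\Pi_\beta$ is multiplied by $z_\beta/z_\alpha$ when $t$ increases by $\tau$. Apart from harmonics $2l\omega'$, the signal is therefore a sum of terms $e^{i\Omega t}$ with
\begin{equation}\label{lines}
\Omega=\varepsilon_\alpha-\varepsilon_\beta+2l\omega',\qquad \alpha\ne\beta,\quad l\in\mathbb Z.
\end{equation}
We call the triple $(\alpha,\beta,\Omega)$ a \emph{line}. Its amplitude is
\begin{equation}\label{amp}
\Tr[\Pi_\beta\rho_0\Pi_\alpha O_{\alpha\beta}(\Omega)],\qquad
O_{\alpha\beta}(\Omega)=\frac1\tau\int_0^\tau e^{-i\Omega t}\,\Pi_\alpha O_t\Pi_\beta\,dt .
\end{equation}
The projectors have rank one, so the amplitude vanishes only if $\Pi_\beta\rho_0\Pi_\alpha$ or $O_{\alpha\beta}(\Omega)$ does.

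Consider an invertible entire matrix function whose eigenvalues are distinct outside a discrete set. A \emph{loop} is a closed path that avoids this set. Continuation along a loop permutes the eigenvalues. We call the matrix function \emph{fully connected} if
\begin{itemize}
\item[(i)] loops carry any ordered pair of different eigenvalues to any other such pair (double transitivity), and
\item[(ii)] some loop returns two eigenvalues to themselves while their ratio winds once around zero.
\end{itemize}

\begin{lemma}\label{crit}
Let $F(A)$ be fully connected. Let $\rho$ and $O=POP$ be Hermitian, and let neither be a multiple of the identity. For all real $A$ outside a countable set:
(a) every line has nonzero amplitude;
(b) for each $\alpha\ne\beta$, the sum of the amplitudes over $\Omega$ is nonzero;
(c) $\prod_\alpha z_\alpha^{k_\alpha}\ne1$ for every nonzero integer vector $k$ with $\sum_\alpha k_\alpha=0$.
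By (c), the frequencies \eqref{lines} differ from each other and from the harmonics.
\end{lemma}

\begin{proof}
There are countably many conditions, each locally analytic in $A$. It suffices to show that none fails identically. Any identity survives continuation along loops.

Let $R$ be $\rho$ or $O$, and fix $t$. If one off-diagonal block $\Pi_\alpha R_t\Pi_\beta$ vanished identically, all would, by (i). Then $R$ would commute with $\mathcal U(t)F\mathcal U(t)^{-1}$ for all $A$. The eigenvalues of the latter on one eigenspace of $R$ would form a proper subset closed under loops, contradicting (i). Taking $t=0$ proves (b).

By (i) and (ii), loops carry any line to any other. If one $O_{\alpha\beta}(\Omega)$ vanished identically, all would, and so would the Fourier sum $\Pi_\alpha O_t\Pi_\beta$. This proves (a).

The vectors $k$ for which the product in (c) is identically 1 span an invariant subspace of the zero-sum vectors. A doubly transitive group acts irreducibly on the zero-sum vectors \cite{serre}. If the subspace were nonzero, every $z_\alpha/z_\beta$ would thus be a root of unity, contradicting (ii).
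\end{proof}

\subsection{Large complex amplitudes}

Number the sites from the edge, $a=M-j=0,\dots,L-1$, and set $Y=\sum_a a\,n_{M-a}$ and $G=\sum_a a(a-1)n_{M-a}$. For a one-particle matrix $B$, let $\Gamma(B)$ be the restriction of $B^{\otimes N}$ to symmetric states. Define
\begin{equation}\label{Z}
Z(w;q,r)=q^Gr^Wy^Y\,\Gamma(B),\qquad y=e^w,\qquad B_{aa'}=\frac1{(L-1-a-a')!},
\end{equation}
where $1/n!=0$ for $n<0$.

\begin{lemma}\label{kick}
Consider soft-core bosons. Put $\lambda=2VA/\omega'$, $q=e^{-i\tau V}$, and $r=e^{-i\tau U}$. For a suitable constant $w_0$, let
\[
\lambda=2\pi h+\tfrac i2(\ln h-w-w_0),\qquad h=1,2,\dots .
\]
As $h\to\infty$, $F$ converges, locally uniformly in $w$, to a matrix similar to $Z(w;q,r)$ times an entire scalar function without zeros.
\end{lemma}

\begin{proof}
Let $H_d=VQ+UW$. The substitution $\psi=e^{i\lambda\cos(\omega't)X}\chi$ is trivial at $t=\pm\tau/2$. It turns $H(t)$ into
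\begin{equation}\label{gauge}
H_d-Je^{-i\lambda\cos\omega't}\,T-Je^{i\lambda\cos\omega't}\,T^\dagger .
\end{equation}
For $|t|\le\tau/2$, let $g(t)=iJ\int_{-\tau/2}^te^{-i\lambda\cos\omega't'}dt'$. The modulus of the integrand has supremum and total variation $O(h^{1/2})$. Van der Corput's lemma \cite{stein} bounds the integral by this quantity times $O(h^{-1/2})$ near the stationary point $t'=0$, and times $O(h^{-1})$ away from it. Hence $g$ is uniformly bounded, $g(t)\to0$ for $t<0$, and $g(t)-g(\tau/2)\to0$ for $t>0$.

On the other half of the period the integrand is bounded and tends to zero. The asymptotics of the Bessel function $\mathcal J_0$ then gives
\[
g(\tau/2)=\frac{2\pi iJ}{\omega'}\mathcal J_0(\lambda)+o(1)\longrightarrow s=\frac{iJ}{\omega'}e^{i\pi/4}e^{-(w+w_0)/2}.
\]
The vector $e^{-gT}\chi$ evolves with the generator $e^{-gT}(H_d-Je^{i\lambda\cos\omega't}T^\dagger)e^{gT}$. This is uniformly bounded. It tends to $H_d$ for $-\tau/2<t<0$ and to $e^{-sT}H_de^{sT}$ for $0<t<\tau/2$. Dominated convergence in the Dyson series gives
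\[
F\to P\,e^{-i\tau H_d/2}\,e^{sT}\,e^{-i\tau H_d/2}.
\]
Since $e^{sT}P=s^Xe^TPs^X$, the limit is similar to $q^Qr^Ws^{2X}e^TP$. Finally, $e^TP=\Gamma(B)$, and $q^Qs^{2X}$ is a scalar times $q^G(q^{1-2M}s^{-2})^Y$. We choose $w_0$ so that $q^{1-2M}s^{-2}=e^w$.
\end{proof}

This is a complex version of the impulse picture of strong driving \cite{shevchenko}. The hopping $J$ has dropped out of $Z$, which is why no condition on $J$ will be needed.

\subsection{Three standard tools}

\emph{Stability.} The permutation and winding numbers produced by a loop persist under small perturbations of the matrix. Thus $F$ is fully connected whenever $Z(\,\cdot\,;q,r)$ is.

\emph{Dragging.} The discriminant of the characteristic polynomial of $Z$ is a polynomial in $y,q,r$. Suppose that it is nonzero. Outside the zero set of some nonzero polynomial $\Phi(q,r)$, its distinct zeros in $y\ne0$ move without colliding or escaping. We call such $(q,r)$, with $qr\neq0$, \emph{generic}. They form a connected set along which loops in $w$ can be dragged, so all generic points give the same permutation group $\mathcal G$ and the same winding numbers. We may thus obtain elements of $\mathcal G$ by moving to any convenient $(q,r)$ while avoiding degeneracies, running a loop in $w$, and returning the same way. By stability, that point need not be generic.

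\emph{Graded matrices} \cite{akian}. Let $g=\diag(g_a)$ have integer entries. Let the principal submatrix $K[g<\gamma]$ of a matrix $K$ be invertible, and let $C$ be its Schur complement in $K[g\le\gamma]$. After row $a$ is divided by $q^{\min(g_a,\gamma)}$, the determinant of $q^gK-q^\gamma\mu$ tends, as $q\to0$, to
\begin{equation}\label{graded}
\det K[g<\gamma]\;\det(C-\mu)\;(-\mu)^{\#\{a:\,g_a>\gamma\}} .
\end{equation}
The eigenvalues of order $q^\gamma$ are therefore given, to leading order, by those of $C$.

\section{One-particle solution}\label{one}

The next lemma will be used for one particle and, later, for bosons on two sites. Its proof builds permutations by separating scales. A related induction for matrices with freely variable diagonal appears in Ref.~\cite{li}. Here only one variable runs along the loops.

\begin{lemma}\label{chain}
Let $B$ be a $d\times d$ matrix, $d\ge2$, indexed from $0$. Assume that its minor with rows $a,\dots,a+\kappa$ and columns $a',\dots,a'+\kappa$ is nonzero whenever $a+a'+\kappa\le d-1$. For small $q\ne0$, the matrix $\diag(q^{a(a-1)}y^a)B$, with $y=e^w$, has these properties:

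(a) Its eigenvalues have distinct moduli for $|y|\le y_0$, where $y_0>0$ is independent of $q$.

(b) Loops in $w$ produce all permutations. One transposition is produced by a loop independent of $q$.

(c) If $d\ge3$, some loop fixes every eigenvalue and gives them the winding numbers $(1,-1,0,\dots,0)$ around zero, in some order.
\end{lemma}

\begin{proof}
(a) Let $\delta_a=q^{a(a-1)}y^a$. Consider the nested half-planes $\mathcal R_m=\{w:|q^{m-1}y|\le y_0\}$. In $\mathcal R_m$, for $a<m\le a'$,
\[
|\delta_{a'}/\delta_a|=|q^{a+a'-1}y|^{a'-a}\le y_0 .
\]
Let $|z|$ be the geometric mean of $\min_{a<m}|\delta_a|$ and $\max_{a'\ge m}|\delta_{a'}|$. Divide the rows $a<m$ of $\diag(\delta_a)B-z$ by $\delta_a$, and the other rows by $z$. The determinant becomes $\pm\det B[0,\dots,m-1]+O(y_0^{1/2})$. For small $y_0$, Rouch\'e's theorem shows that the $m$ largest eigenvalues are separated in modulus from the rest throughout $\mathcal R_m$. In $\mathcal R_1$ this holds for every $m$.

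(b) We show by induction that loops in $\mathcal R_m$ produce all permutations of the $m$ largest eigenvalues. By the separation just proved, they fix the others. The case $m=1$ is trivial.

For the step from $m$ to $m+1\le d$, put $y=q^{1-m}x$, so that $\delta_a=q^{a(a-m)}x^a$. Let $q\to0$ at fixed $x$. By Eq.~\eqref{graded}, $m-1$ eigenvalues diverge and $d-m-1$ tend to zero. The remaining two tend to the eigenvalues of $\diag(1,x^m)C$, where $C$ is the $2\times2$ Schur complement of $B[1,\dots,m-1]$ in $B[0,\dots,m]$. The hypothesis makes $C_{00}$, $C_{01}$, $C_{10}$, and $\det C$ nonzero. With $v=x^m$, the discriminant is
\[
(C_{00}+vC_{11})^2-4v\det C .
\]
It has a simple nonzero root. This is clear if $C_{11}=0$. Otherwise its own discriminant is $-16\,C_{01}C_{10}\det C\ne0$.

Take a loop that starts at $|x|\le y_0$, encircles a corresponding value of $x$, and returns. For small $q$ it lies in $\mathcal R_{m+1}$ and moves the $(m+1)$th largest eigenvalue. Together with the permutations of the first $m$, it generates all permutations of the first $m+1$. The step $m=1$ gives the stated transposition.

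(c) Take $m=1$, so that $C=B[0,1]$. The two leading eigenvalues tend to $(e^w\det C)^{1/2}\zeta^{\pm1}$, where
\[
\zeta+\zeta^{-1}=f(w)=\frac{B_{00}e^{-w/2}+B_{11}e^{w/2}}{(\det C)^{1/2}} .
\]
Since $B_{00}B_{11}\ne0$, $f$ is a shifted and rescaled hyperbolic cosine. It is a covering map away from its critical values $\pm2(B_{00}B_{11}/\det C)^{1/2}$. These differ from $\pm2$ because $B_{01}B_{10}\ne0$. A simple closed curve that encloses $\pm2$ but neither critical value lifts to a loop in $w$. Along it, $\zeta$ returns to itself and winds once. Each remaining eigenvalue is $q^{a(a-1)}y^a[c_a+o(1)]$ with a constant $c_a\ne0$, and does not wind.
\end{proof}

The matrix $B$ of Eq.~\eqref{Z} satisfies the hypothesis. After reversal of the columns, each required minor is, for some $p\ge0$,
\[
\det\left[\frac1{(p-u+v)!}\right]_{u,v=0}^{\kappa}=\prod_{u=0}^\kappa\frac{u!}{(p+u)!}\ne0 .
\]
(Multiplying column $v$ by $(p+v)!$ reduces it to a Vandermonde determinant.) By dragging and Lemma~\ref{kick}, the one-particle operator $F(A)$ is fully connected for all but finitely many values of $e^{-i\tau V}$. Its loops produce all permutations, as well as the winding numbers in (c). The condition on $e^{-i\tau V}$ excludes only countably many $\omega'$.

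\section{Many particles in a lattice}\label{many}

Below, \emph{almost every drive} means every $\omega'$ outside a countable set and, for each such $\omega'$, every real $A$ outside a countable set.

\subsection{Hard-core bosons}

\begin{theorem}\label{hard}
Fix any $J,V>0$ and $0<N<L$, and let $\varepsilon_\alpha$ be the one-particle quasienergies. For almost every drive, the frequencies present in $\langle n_0\rangle$, apart from harmonics $2l\omega'$, are exactly those of Eq.~\eqref{lines}. The frequencies present in $\langle m_0\rangle$, apart from these harmonics, are exactly
\begin{equation}\label{multi}
\sum_{\alpha\in I'}\varepsilon_\alpha-\sum_{\alpha\in I}\varepsilon_\alpha+2l\omega',\qquad l\in\mathbb Z,
\end{equation}
where $I$ and $I'$ are disjoint sets of equal size $p$, with $1\le p\le\min(N,L-N)$. All these frequencies are distinct.
\end{theorem}

\begin{proof}
Map the bosons to free fermions $c_j$ \cite{lsm}. The signal $\langle n_0\rangle$ is a one-particle signal, with $\rho$ replaced by the projector on the $N$ lowest orbitals. Lemma~\ref{crit} gives the first claim and the distinctness of the frequencies.

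The many-particle eigenstates of $F$ are Slater determinants, so only the stated frequencies can occur in $\langle m_0\rangle$. For fixed $p$, loops act transitively on the pairs $(I,I')$. They also shift $l$ by one. To see this, conjugate the loop of Lemma~\ref{chain}(c) so that one winding eigenvalue lies in $I$ and the other outside $I\cup I'$. This is possible because $L$ is odd.

Suppose that the amplitude of one frequency with a given $p$ vanished identically. Then all amplitudes with that $p$ would. Summing over $l$ at $t=-\tau/2$ would give
\begin{equation}\label{contra}
\Tr\big(\rho_0\,m_0^{I\to I'}\big)=0
\end{equation}
whenever the one-particle spectrum is simple. Here $m_0^{I\to I'}$ is the part of $m_0$ that empties the orbitals $I$, fills the orbitals $I'$, and preserves all other occupations.

Take real $\lambda=\phi+2\pi h$ and let $h\to\infty$. The hopping in Eq.~\eqref{gauge} averages to zero, by the Riemann-Lebesgue lemma applied to the Dyson series. Hence $F\to Pq^Q$, and $\rho_0$ tends to the projector on $e^{i\tau VQ/2}e^{-i\phi X}\psi_0$, where $\psi_0$ is the ground state. The limiting one-particle eigenvalues $1$ and $\pm q^{j^2}$ ($j\ge1$) are distinct for all but finitely many $q$. The orbitals then tend to $f_0=c_0$ and $f_{j\pm}=(c_j\pm c_{-j})/\sqrt2$. Choose
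\[
I=\{0,\,1+,\dots,(p-1)+\},\qquad I'=\{1-,\dots,(p-1)-,\,p\sigma\},\qquad\sigma=(-1)^{p-1}.
\]
This transition moves one particle from $|j|=0$ to $|j|=p$. Only the two terms $b^\dagger_{\pm p}b_0=c^\dagger_{\pm p}c_0\prod_{j=1}^{p-1}(1-2n_{\pm j})$ can contribute, and they give
\[
m_0^{I\to I'}=\frac{\sigma\sqrt2}{L}\,f^\dagger_{p\sigma}f_0\prod_{j=1}^{p-1}f^\dagger_{j-}f_{j+}.
\]
This operator changes $Q$ by exactly $p^2$, so the factor $e^{i\tau VQ/2}$ contributes a constant phase. The limit of the left side of Eq.~\eqref{contra} is a trigonometric polynomial in $\phi$. Its highest harmonic comes from the term that raises $X$ most, and is a nonzero multiple of
\[
\langle\psi_0|\,c_p^\dagger c_0\prod_{j=1}^{p-1}c_j^\dagger c_{-j}\,|\psi_0\rangle .
\]
This term moves a filled block from the sites $1-p,\dots,0$ to the adjacent empty sites $1,\dots,p$. Its sign is the same on every configuration on which it acts, and such configurations exist because $p\le\min(N,L-N)$. All components of $\psi_0$ are positive by the Perron-Frobenius theorem. The expectation value is therefore nonzero, contradicting Eq.~\eqref{contra}. No amplitude vanishes identically, so each vanishes for at most countably many $A$.
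\end{proof}

\subsection{Soft-core bosons}

\begin{theorem}\label{soft}
For each $L$ and $N$ there is a finite set of rational numbers with the following property. Let $U/V$ lie outside it, let $J>0$, and let $O$ be a reflection-symmetric observable that is not a multiple of the identity on the $N$-particle space. For almost every drive, all frequencies \eqref{lines}, formed from all pairs of many-body quasienergies, are distinct and appear in $\langle O\rangle$ with nonzero amplitude. The same holds if the initial state is a Gibbs state at any finite temperature.
\end{theorem}

Some exception is necessary, since at $U=0$ the observable $n_0$ has only one-particle lines.

\begin{proof}
It suffices to show that $Z$ is fully connected for generic $(q,r)$. Indeed, $\Phi(e^{-i\tau V},e^{-i\tau U})$ is a finite sum of exponentials $e^{-i\tau(mV+nU)}$. Their exponents are distinct unless $U/V$ belongs to a finite set of rationals. The sum then has only isolated zeros in $\tau$, and Lemmas~\ref{crit} and \ref{kick} finish the proof. The case $N=1$ was treated in Sec.~\ref{one}, so let $N\ge2$.

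\emph{Step 1: free bosons.} At $r=1$ the eigenvalues of $Z$ are $z^\nu=\prod_az_a^{\nu_a}$. Here the $z_a$ are the one-particle eigenvalues, and the \emph{label} $\nu=(\nu_0,\dots,\nu_{L-1})$ lists their occupations. The $z^\nu$ are distinct functions, by the proof of Lemma~\ref{crit}(c), so the discriminant of $Z$ is nonzero. We take a base point with $r=1$, small $q$, and a generic $y=y_*$ of small modulus. There we order the $z_a$ by decreasing modulus. By Lemma~\ref{chain}, $\mathcal G$ contains all permutations of the entries of $\nu$.

\emph{Step 2: reduction to two sites.} Factor $B=B_-\,[C\oplus\diag(c_2,\dots,c_{L-1})]\,B_+$, where $C=B[0,1]$ and $B_\mp$ are block lower and upper triangular with identity diagonal blocks. The operator $\Gamma(B_-)-1$ strictly raises $G$, and $\Gamma(B_+)-1$ strictly lowers it. The Schur complements of $\Gamma(B)$ are thus the blocks of $\Gamma(C\oplus\diag c_a)$.

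By Eq.~\eqref{graded}, as $q\to0$ the eigenvalues of $Z$ are $q^G[\mu+o(1)]$, where $\mu$ is an eigenvalue of $r^Wy^Y\Gamma(C\oplus\diag c_a)$ at the given value of $G$. This limit matrix has one block for each choice of the occupations at $a\ge2$. Let $k$ particles occupy $a=0,1$, with $u$ of them at $a=1$. They contribute $u(u-k)+k(k-1)/2$ to $W$. The block is therefore a monomial in $y$ and $r$ times
\begin{equation}
K_k=\diag\!\big[r^{u(u-1)}(r^{1-k}y)^u\big]_{u=0}^k\;\Gamma_k(C),
\end{equation}
where $\Gamma_k$ is the $k$th symmetric power.

All minors of $\Gamma_k(C)$ are nonzero. To see this, exchange the columns of $C$, which reverses those of $\Gamma_k(C)$. The new matrix has positive entries and positive determinant. It is a product of lower triangular, diagonal, and upper triangular factors with positive parameters. Up to positive diagonal matrices, the symmetric powers of the triangular factors are the Pascal matrix $\binom uv$ and its transpose. All minors of the Pascal matrix are nonnegative \cite{gessel}, and those on its initial columns are positive multiples of Vandermonde determinants. The Cauchy-Binet formula gives the claim.

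Lemma~\ref{chain} now applies to each $K_k$ with $k\ge1$, for small $r$. Loops produce all permutations of its eigenvalues. On the transposition loop of $K_N$, the quantity $r^{1-N}y$ is bounded, so $r^{1-k}y$ is small for $k<N$. By Lemma~\ref{chain}(a), this loop acts trivially on every $K_k$ with $k<N$. Its conjugates generate all permutations for $K_N$ and also act trivially for $k<N$. Hence, for each $k<N$, \emph{the permutations for $K_k$ and $K_N$ can be prescribed independently}. By dragging, this holds for all but finitely many $r$.

\emph{Step 3: matching the labels.} Different blocks can share eigenvalues, so we must check how these loops act on the labels of Step 1. Let $\mu_0,\mu_1$ be the eigenvalues of $\diag(1,y)C$. Let $\mu_\nu(y,r)$ be the limit eigenvalue that lies in the block $(\nu_2,\dots,\nu_{L-1})$ and contains the factor $\mu_0^{\nu_0}\mu_1^{\nu_1}$ at $r=1$. Since $\mu_0\mu_1=y\det C$, the function $\mu_\nu(y,1)$ is a monomial times $\mu_0^{\nu_0-\nu_1}$.

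By first-order perturbation theory, $e_\nu=\partial_r\ln\mu_\nu|_{r=1}$ is the biorthogonal expectation value of $W$. The two diagonal entries of a spectral projector of $\diag(1,y)C$ have sum 1 and product $\xi=yC_{01}C_{10}/(\mu_0-\mu_1)^2$. With $k=\nu_0+\nu_1$ and $W(\nu)=\frac12\sum_a\nu_a(\nu_a-1)$, this gives
\begin{equation}\label{shift}
e_\nu=W(\nu)+\xi\,[4\nu_0\nu_1-\nu_0(\nu_0-1)-\nu_1(\nu_1-1)]
=W(\nu)+\tfrac12\xi\,[k(k+2)-3(\nu_0-\nu_1)^2].
\end{equation}
Call two labels \emph{equivalent} if they have the same $G$ and the same functions $\mu_\nu(y,1)$ and $e_\nu(y)$. No nonzero power of $\mu_0$ is a monomial, because a loop exchanges $\mu_0$ and $\mu_1$ while $\mu_1/\mu_0$ is not constant. Equivalent labels thus have the same $\nu_0-\nu_1$. As $\xi$ is not constant, Eq.~\eqref{shift} shows that they have the same $k$, and hence the same $(\nu_0,\nu_1)$. Since $y_*$ is generic, inequivalent labels are already distinguished at $y_*$.

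Put $r=1+\eta$, and let $S$ be the matrix of one-particle eigenvectors. In the basis $\Gamma(S)$,
\[
Z=(1+\eta E)\diag(z^\nu),\qquad E=\Gamma(S)^{-1}\,\eta^{-1}(r^W-1)\,\Gamma(S).
\]
Consider the one-dimensional kernels of the rescaled matrices used in Eq.~\eqref{graded}. They show that, as $q\to0$, $S$ tends to a block triangular matrix. Its diagonal blocks are the eigenvector matrix of $\diag(1,y)C$, followed by ones. Thus, as $q,\eta\to0$, $E$ is bounded and $E_{\nu\nu}=e_\nu+o(1)$. Also, $E_{\nu\nu'}=o(1)$ if $\nu$ and $\nu'$ have equal $G$ and lie in different blocks.

Let $z$ be an eigenvalue of $Z$. Let $v$ be a null vector of $1+\eta E-z\diag(z^\nu)^{-1}$ whose largest component is $v_\nu=1$. Row $\nu$ gives $z/z^\nu=1+O(\eta)$. If $\nu'\ne\nu$ has a different $G$ or lies in the same block, then $|1-z/z^{\nu'}|$ is bounded below, so $v_{\nu'}=O(\eta)$. Returning to row $\nu$, we find
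\begin{equation}\label{disc}
\ln(z/z^\nu)=\eta e_\nu+o(\eta).
\end{equation}
Every eigenvalue thus lies in one of these small disks. For infinitesimal $\eta$, the eigenvalue labeled $\nu$ lies in its own disk.

Disks are disjoint if their labels differ in $G$ or in $\mu_\nu(y_*,1)$. For the remaining inequivalent pairs, the centers are separated by $\ln(z^\nu/z^{\nu'})+\eta(e_\nu-e_{\nu'})$, with $e_\nu\ne e_{\nu'}$. This has modulus at least a constant times $|\eta|$, unless $\arg\eta$ lies in one narrow sector. Some direction from a fixed finite set avoids these sectors for all pairs. Choose a sequence $q\to0$ with a common direction, and move along it to a fixed small $\eta_*$. By continuity, each eigenvalue stays among the disks of its equivalence class. At $\eta_*$ it therefore approaches, after division by $q^G$, some $\mu_{\nu'}$ with $\nu'$ equivalent to its label.

Now run a loop from Step 2 at $r=1+\eta_*$, and return. We choose $\eta_*$ and the loop so that different limit functions never meet on it. For small $q$, each eigenvalue follows its limit function. The resulting element of $\mathcal G$ thus changes $(\nu_0,\nu_1)$ exactly as the loop permutes the eigenvalues of $K_k$. It may also change the other entries.

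\emph{Step 4: double transitivity.} Let $\nu^*=(N,0,\dots,0)$ and $\nu\ne\nu^*$. Permute the entries $1,\dots,L-1$ so that $\nu_1>0$. If $k=\nu_0+\nu_1<N$, use a loop that is trivial for $K_N$ and sends $(\nu_0,\nu_1)$ to $(k,0)$. This fixes $\nu^*$ and increases $\nu_0$. Repeat until $k=N$. A permutation for $K_N$ that fixes $\nu^*$ then sends the label to $(N-1,1,0,\dots,0)$.

The stabilizer of $\nu^*$ is thus transitive on the other labels. Since $\mathcal G$ moves $\nu^*$, property (i) holds. The block $K_N$ is the only one with $G=0$, and its size is $N+1\ge3$. Lemma~\ref{chain}(c) and stability give property (ii).
\end{proof}

\subsection{Reading the spectrum from one run}

At $A=0$ we have $F=Pe^{-i\tau H_0}$. Also, $F(-A)=PF(A)P$, so $\partial_AF(0)$ connects only states of opposite parity. Outside a countable set of resonant $\omega'$, it follows that
\begin{equation}
z_\alpha=\pm e^{-i\tau E_\alpha}+O(A^2),
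\end{equation}
where $E_\alpha$ is a level of $H_0$ and the sign is its parity. For weak driving, lines therefore lie at $E_\alpha-E_\beta+l\omega'+O(A^2)$, with $l$ even for equal parities and odd for opposite parities. This is the pattern observed in Ref.~\cite{he}. Theorems~\ref{hard} and \ref{soft} show that $m_0$ obeys no other selection rule. The nearly degenerate excitations grouped together in that work each have their own lines.

A run of finite length suffices if the data are exact. Let $D$ be the dimension of the soft-core Hilbert space. For $n_0$ in the hard-core gas, let $D=L$ and use the one-particle levels. By Lemma~\ref{crit}(b) and (c), the samples at $t=0,\tau,2\tau,\dots$ are a constant plus $D(D-1)$ nonzero geometric sequences, with distinct ratios $z_\alpha/z_\beta$. Prony's method recovers the set $\Lambda$ of these ratios from $2(D^2-D+1)$ consecutive samples.

Pick any $\theta=z_\alpha/z_\beta$ in $\Lambda$. By Lemma~\ref{crit}(c), the elements $\zeta\in\Lambda$ with $\zeta/\theta\in\Lambda$ are of two kinds, $z_\gamma/z_\beta$ and $z_\alpha/z_\gamma$, with $\gamma\ne\alpha,\beta$. The quotient of two different such elements lies in $\Lambda$ exactly when they are of the same kind. Either kind, together with $1$ and $\theta$, gives all the $z_\gamma$, up to a common factor and a common inversion.

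One weakly driven run thus determines all levels modulo $\omega'$, up to a common shift, a common sign, and errors $O(A^2)$. The ambiguity modulo $\omega'$ disappears if $\omega'$ exceeds twice the width of the spectrum. For the hard-core system of Ref.~\cite{he}, the one-particle width is below $4J+VM^2=13J$, and the statement covers all 101 one-particle levels.

\subsection{Off-center trap}

If the reflection symmetry is broken, the levels can be read off directly. Replace $Q$ by $\sum_j(j-x_0)^2n_j$, and let $\Delta_\alpha=E_\alpha-E_0$ be the excitation energies. For a real symmetric $O$ and nonresonant $\omega'$, the Kubo formula gives, at fixed $t$,
\begin{equation}\label{kubo}
\langle O\rangle=O_{00}+4VA\sum_{\alpha\ne0}O_{0\alpha}X_{\alpha0}\,
\frac{\omega'\sin\Delta_\alpha t-\Delta_\alpha\sin\omega't}{\Delta_\alpha^2-\omega'^2}+O(A^2).
\end{equation}
Matrix elements now refer to the eigenstates of $H_0$.

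\begin{theorem}\label{off}
Let $O$ be $m_0$ or any $n_j$. For soft-core bosons with $(J,V,U,x_0)$ outside the zero set of a nonzero polynomial, the levels are nondegenerate and every product $O_{0\alpha}X_{\alpha0}$, $\alpha\ne0$, is nonzero. The first-order signal therefore contains every many-body excitation energy. For hard-core bosons, under the analogous condition, it contains exactly the $N(L-N)$ one-particle excitation energies, all distinct, and possibly $\omega'$.
\end{theorem}

\begin{proof}
We now allow loops in all parameters, and first give an additive version of Lemma~\ref{chain}(b). Consider $\diag[a(a-1)+ya]+qK$ for small $q>0$. Here $K$ is real, symmetric, and tridiagonal, with zero diagonal and all $K_{a,a+1}\ne0$. For $\operatorname{Im}y\gg q$, the diagonal entries label the eigenvalues.

Put $y=-2a+qx$. Degenerate perturbation theory splits the levels $a$ and $a+1$ by $q(x^2+4K_{a,a+1}^2)^{1/2}+o(q)$. Every other degenerate pair is uncoupled at first order and is split by a nonzero multiple of $qx$. A loop around $x=2i|K_{a,a+1}|$ thus exchanges $a$ and $a+1$ only. These transpositions generate all permutations. This applies to the one-particle Hamiltonian. By the proof of Lemma~\ref{crit}(c), its levels obey no identical integer relation with zero coefficient sum. This gives Step 1 above, at $U=0$.

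For Step 2, choose $V=1$, $J=q$, $U=q\eta$, and $2(M-x_0)=1-qy$. Up to a constant,
\[
H_0=G+q\,(yY+\eta W-T-T^\dagger).
\]
Only the hopping between $a=0$ and $a=1$ preserves $G$. The levels are therefore $G+q[\mu+o(1)]$. Up to a linear function of $y$ and $\eta$, $\mu$ is an eigenvalue of
\[
K_k=\diag\{\eta\,u(u-1)+[y+(1-k)\eta]u\}-(\text{two-site hopping}).
\]
For large $\eta$, the additive lemma applies to $K_k/\eta$. The first transposition for $K_N$ occurs near $y/\eta=N-1$, where every $K_k$ with $k<N$ has separated diagonal entries. The conclusion of Step 2 follows.

In Step 3, $\mu_\nu$ at $\eta=0$ is a linear function of $y$ plus $\frac12(\nu_0-\nu_1)(y^2+4)^{1/2}$. Its $\eta$ derivative is Eq.~\eqref{shift} with $\xi=1/(y^2+4)$. Equivalent labels again share $(\nu_0,\nu_1)$. In the free eigenbasis, with levels $E_\nu^{\rm free}$,
\[
(H_0-z)/q=\diag[(E^{\rm free}_\nu-z)/q]+\eta E,
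\]
where $E$ is the matrix of $W$ and has the same three properties as before. The same null-vector estimate gives Eq.~\eqref{disc}, with $(z-E_\nu^{\rm free})/q$ on its left side. The rest of Step 3 and the transitivity argument of Step 4 are unchanged. The levels are thus permuted doubly transitively.

As in Lemma~\ref{crit}, no off-diagonal block of $R=O$ or $R=X$ vanishes identically. The product $\prod_{\alpha\ne\beta}\Tr(\Pi_\alpha R\Pi_\beta R)$ is symmetric in the levels, so it is a nonzero rational function of the parameters. The numerators of these two functions, multiplied by the discriminant, give the required polynomial.

For hard-core bosons, $X$ creates exactly one particle-hole pair. The one-particle case of the argument covers the elements of $X$ and $n_j$ and the distinctness of the frequencies. Loops act transitively on pairs of Slater determinants that differ in one orbital. The elements of $m_0$ between them equal $\pm1/L$ at $J=0$, so none vanishes identically.
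\end{proof}

\section{Conclusions}\label{conc}

Under almost every dipole drive, the zero-momentum occupation of trapped lattice bosons contains the complete quasienergy spectrum, and parity is its only selection rule. This holds for hard-core bosons in every harmonic trap centered on the chain. It holds for the Bose-Hubbard chain at any hopping and filling, apart from finitely many values of $U/V$. In the latter case, the central site occupation is equally complete. In a generic off-center trap, every many-body excitation energy of the Bose-Hubbard chain appears in the linear response of any one site.

These results concern finite chains and exact signals. They do not locate the exceptional parameters or bound the amplitudes from below. Many lines will be extremely weak in a large system, and the number that can be resolved at a given noise level remains open.

\end{document}
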